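\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\TV}{\operatorname{D}_{\mathrm{TV}}}
\newcommand{\KL}{\operatorname{D}}
\newcommand{\SW}{\mathrm{SW}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\title{Minimax quantum state certification under\\ differential privacy and gentleness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
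We determine how many copies of an unknown $d$-dimensional quantum state are needed to decide whether it equals a given reference state or lies at trace-norm distance at least $r$ from it, when the measurement may be entangled across copies but must be private or gentle. Under $(\epsilon,\delta)$-central differential privacy the answer is $d/r^2+d^{2/3}/(r^{4/3}\kappa^{2/3})+1/(r\kappa)$, where $\kappa=\epsilon+\delta$. If the measurement may instead move every product input by at most $\gamma$ in trace distance, the answer is $d/(r^2\gamma)+1/(r^2\gamma^2)$. Both formulas are sharp up to absolute constants. The upper bounds hold for every reference state, and the lower bounds hold already for the maximally mixed state. The private lower bound comes from a transport inequality, following recent work on private regression testing. The optimal tests combine a channel that flattens the reference state, a Lipschitz statistic of a random Young diagram, and an operator soft maximum over low-rank directions.
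\end{abstract}

\section{Introduction}
Checking that a device prepares the intended state is a basic task in quantum information. Given a reference state $\sigma$ on $\C^d$ and $n$ copies of an unknown state $\rho$, \emph{state certification} is the testing problem
\begin{equation}
H_0:\rho=\sigma\qquad\text{against}\qquad H_1:\|\rho-\sigma\|_1\ge r.
\label{eq:hyp}
\end{equation}
It is much cheaper than learning the state. Tomography takes of order $d^2/r^2$ copies \citep{OW16,HHJWY17}, while certification takes of order $d/r^2$ \citep{OW15,BOW19}. The latter rate requires a joint measurement, since measuring the copies one after another takes of order $d^{3/2}/r^2$ \citep{CHLL22}.

\citet{AR19} studied two natural constraints on a joint measurement. It is \emph{differentially private} (DP) if its outcome reveals little about any one register, which matters when the registers belong to different people. It is \emph{gentle} if it leaves the joint state almost intact, which matters when the copies are to be used after they have been certified. We ask for the exact price of each constraint in \eqref{eq:hyp}. The classical recipe of computing a statistic, truncating it and adding noise does not directly apply, because there are no data to truncate until the measurement has been made.

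\subsection{Contributions}
We find the minimax separation rate under each constraint, for all parameter values and without logarithmic gaps.
\begin{itemize}
\item Under $(\epsilon,0)$-DP, the number of copies needed is of order
\[
\frac{d}{r^2}+\frac{d^{2/3}}{r^{4/3}\epsilon^{2/3}}+\frac1{r\epsilon},
\]
and $(\epsilon,\delta)$-DP replaces $\epsilon$ by $\epsilon+\delta$. Privacy therefore costs only a constant factor precisely when $\epsilon+\delta\gtrsim r/\sqrt d$.
\item Under $\gamma$-gentleness, the number of copies needed is of order
\[
\frac{d}{r^2\gamma}+\frac1{r^2\gamma^2}.
\]
In high dimensions the price of gentleness is thus $1/\gamma$ rather than $1/\gamma^2$. The lower bound covers every implementation of the measurement, including those that try to repair the state afterwards.
\item Both upper bounds come from one construction, which does not need to know $r$. It uses a single-copy channel that sends an arbitrary reference state to a maximally mixed state and preserves the signal up to a low-rank remainder.
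\end{itemize}

\subsection{Related work}
\noindent\textbf{Private classical testing.} Differential privacy is due to \citet{DMNS06}. \citet{ASZ18} found the optimal rate for private identity testing of discrete distributions, proving lower bounds by coupling. For Gaussian means, \citet{CKMUZ20} and \citet{Nar22} used Lipschitz extension from a set of typical samples. Our starting point is the work of \citet{Hung26} on private signal detection in regression. There, the inequality of \citet{Marton86} turns a Kullback--Leibler bound for a mixture of alternatives into a bound on Hamming transport cost, and hence into a private lower bound; \citet{Kim26} had obtained a related inequality. The matching tests in \citet{Hung26} use a quadratic statistic that is stable on typical samples, and a maximum over many directions that is no more sensitive than a single direction. We carry this scheme over to noncommuting data.

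\medskip
\noindent\textbf{Quantum privacy and transport.} Quantum DP was developed by \citet{ZY17}, \citet{AR19} and \citet{HRF23}. Sharp sample complexities have mainly been studied in the local model, where each copy is privatised separately \citep[e.g.][]{CHR24,NBL26}. \citet{DMTL21} introduced Lipschitz observables, proved a quantum Marton inequality, and suggested privacy as an application. \citet{ABCL25} studied state testing when an adversary corrupts the outcomes of single-copy measurements.

\medskip
\noindent\textbf{Gentle certification.} The closest results are those of \citet{BJS25,BJS26}. For $\sigma=I/d$, they show that of order $d^3/(r^2\gamma^2)$ copies are necessary and sufficient for fixed, unentangled measurements that disturb \emph{each copy} by at most $\gamma$. They distinguish this local constraint from the global one of \citet{AR19}, which we use. Our tests are entangled, need far fewer copies, and bound the disturbance of all copies together. For joint measurements, the generic approach is to run a non-private test on disjoint blocks and aggregate the votes \citep{NRS07}. This gives $O(d/(r^2\epsilon))$ copies under DP for $\epsilon\le1$, and $O(d/(r^2\gamma^2))$ under gentleness.

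As far as we know, neither optimal rate was previously known.

\subsection{Organisation and notation}
The main theorem is in Section~\ref{sec:setup}. Sections~\ref{sec:lower} and~\ref{sec:upper} explain the lower and upper bounds, and Section~\ref{sec:disc} lists some remaining questions. The appendices contain all proofs.

For a matrix $A$ with singular values $s_1\ge s_2\ge\cdots$, the operator, trace and Frobenius norms are $\|A\|$, $\|A\|_1$ and $\|A\|_2$. For an integer $R\ge1$, put
\[
\|A\|_{(R)}:=\sum_{j\le R}s_j,\qquad \tail_R(A):=\Big(\sum_{j>R}s_j^2\Big)^{1/2}.
\]
Vectors are treated as diagonal matrices, and $u$ is the uniform probability vector of the relevant length. For a state $\omega$ and Hermitian $A$, let $\langle A\rangle_\omega:=\tr(A\omega)$ and $\var_\omega(A):=\langle A^2\rangle_\omega-\langle A\rangle_\omega^2$. The partial trace over register $i$ is $\tr_i$, the relative entropy is $\KL(\omega\|\tau):=\tr\omega(\log\omega-\log\tau)$, and $\TV$ is total variation distance. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants only.

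\section{Problem setup and main results}
\label{sec:setup}
A \emph{test} on $n$ registers is a pair $(\mathcal I_0,\mathcal I_1)$ of completely positive maps on the matrices over $(\C^d)^{\otimes n}$ whose sum preserves trace. On input $\omega$, it returns $y\in\{0,1\}$ with probability $\tr\mathcal I_y(\omega)$ and leaves the state $\omega_y:=\mathcal I_y(\omega)/\tr\mathcal I_y(\omega)$. Outcome $1$ means rejection. Its probability is $\langle E\rangle_\omega$, where $E:=\mathcal I_1^*(I)$ is the \emph{effect} of the test. More generally, we call any $0\preceq E\preceq I$ an effect.

\subsection{Private and gentle tests}
\begin{definition}[$(\epsilon,\delta)$-differential privacy]
A test is $(\epsilon,\delta)$-DP if $\langle F\rangle_\omega\le e^\epsilon\langle F\rangle_{\omega'}+\delta$ for $F\in\{E,I-E\}$ and all states $\omega,\omega'$ such that $\tr_i\omega=\tr_i\omega'$ for some $i$.
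\end{definition}
As in the classical theory, privacy must hold for all inputs, and these may be entangled. \citet{AR19} compare only states related by a channel on one register. Our lower bound uses only such pairs, so the results hold under either convention.

\begin{definition}[$\gamma$-gentleness; \citealp{AR19}]
A test is $\gamma$-gentle if $\frac12\|\omega_y-\omega\|_1\le\gamma$ for every product state $\omega=\rho_1\otimes\cdots\otimes\rho_n$ and every outcome $y$ of positive probability.
\end{definition}

\subsection{Preliminaries on Lipschitz observables}
Following \citet{DMTL21}, up to a factor of two, we call a Hermitian $A$ \emph{$\ell$-Lipschitz} if for each $i$ there is a Hermitian $A^{(i)}$ that acts as the identity on register $i$ and satisfies $\|A-A^{(i)}\|\le\ell$. This is the quantum counterpart of global sensitivity. The next lemma collects standard properties; for the variance bound see \citet{DMRF23}.

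\begin{lemma}
\label{lem:lip}
Let $A$ be $\ell$-Lipschitz on $n$ registers.
\begin{enumerate}
\item[(a)] If $\tr_iX=0$, then $|\tr(AX)|\le\ell\|X\|_1$. Hence $|\tr A(\rho^{\otimes n}-\tau^{\otimes n})|\le n\ell\|\rho-\tau\|_1$ for all states $\rho,\tau$.
\item[(b)] Every product state $\omega$ has $\var_\omega(A)\le n\ell^2$.
\item[(c)] The observable $\arctan(A)$ is $\ell$-Lipschitz, and so is $(\Phi^*)^{\otimes n}(A)$ for every channel $\Phi$ whose output is one register.
\end{enumerate}
\end{lemma}

In place of the Laplace mechanism, we mix the decision with a fair coin.

\begin{lemma}
\label{lem:mech}
The effect of an $(\epsilon,\delta)$-DP test is $(\epsilon+\delta)$-Lipschitz. Conversely, let $E$ be an $\ell$-Lipschitz effect, and put $F_1:=I/20+9E/10$ and $F_0:=I-F_1$. Then the test $\mathcal I_y(\omega):=F_y^{1/2}\omega F_y^{1/2}$ is $(40\ell,0)$-DP, $(0,2\ell)$-DP and $20\ell\sqrt n$-gentle.
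\end{lemma}

\subsection{Minimax separation rates}
A test with effect $E$ \emph{certifies $\sigma$ at radius $r$} if
\[
\tr(E\sigma^{\otimes n})+\tr\{(I-E)\rho^{\otimes n}\}\le1/3\qquad\text{for all states $\rho$ with }\|\rho-\sigma\|_1\ge r.
\]
Let $r^*_{\mathrm{DP}}(n,d,\epsilon,\delta)$ be the infimum of those $r$ for which every state on $\C^d$ is certified at radius $r$ by some $(\epsilon,\delta)$-DP test. Define $r^*_{\mathrm{G}}(n,d,\gamma)$ in the same way with $\gamma$-gentle tests. Both are at most $2$. For $k>0$, write
\[
\varrho_{n,d}(k):=\frac{\sqrt d}{\sqrt n}+\frac{\sqrt{dk}}{n^{3/4}}+\frac kn.
\]

\begin{theorem}
\label{thm:main}
Let $n\ge1$ and $d\ge2$. For all $\epsilon,\delta\ge0$ with $\epsilon+\delta>0$, and all $\gamma\in(0,1]$,
\[
r^*_{\mathrm{DP}}(n,d,\epsilon,\delta)\asymp\min\Big\{1,\ \varrho_{n,d}\Big(\frac1{\epsilon+\delta}\Big)\Big\},
\qquad
r^*_{\mathrm{G}}(n,d,\gamma)\asymp\min\Big\{1,\ \varrho_{n,d}\Big(\frac{\sqrt n}{\gamma}\Big)\Big\}.
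\]
The lower bounds hold already for $\sigma=I/d$.
\end{theorem}

Solving for $n$ gives the copy complexities stated in the introduction, for $r$ below an absolute constant. A state has about $d^2$ parameters, so it is natural to compare with private identity testing on an alphabet of size $d^2$. The sample complexity of that problem has our three terms and a fourth, $d/(r\sqrt\epsilon)$ \citep{ASZ18}. For fixed $r$, the fourth term dominates when $d^{-2}\ll\epsilon\ll1$, but it is absent from the quantum problem. In this respect certification resembles private Gaussian mean testing in dimension $d^2$ \citep{Nar22}.

\section{Lower bounds}
\label{sec:lower}
The following proposition plays the role of the general lower bound in \citet{Hung26}. There is no coupling of datasets to work with, but the quantum Marton inequality of \citet{DMTL21}, stated here in dual form, supplies what is needed.

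\begin{proposition}
\label{prop:transport}
For every $\ell$-Lipschitz effect $E$, full-rank state $\sigma$ and $n$-register state $\omega$,
\[
|\tr E(\omega-\sigma^{\otimes n})|\le\min\{1/2,\ \ell\sqrt n\}\sqrt{2\KL(\omega\|\sigma^{\otimes n})}.
\]
\end{proposition}

We take $\omega$ to be a mixture over randomly oriented perturbations. The rank of the perturbation is left free for later use.

\begin{lemma}
\label{lem:mixture}
Let $1\le s\le h$ be integers, $0<\theta\le1$ and $n\theta^2\le hd/3$. Let $\tau$ be a full-rank state on $\C^d$ that has $1/d$ as an eigenvalue of multiplicity at least $2h$. There is a random Hermitian $W$, supported in this eigenspace and with non-zero eigenvalues $+1$ and $-1$ of multiplicity $s$ each, such that
\[
\KL\big(\E(\tau+\theta W/d)^{\otimes n}\,\big\|\,\tau^{\otimes n}\big)\le8\Big(\frac{sn\theta^2}{hd}\Big)^2.
\]
\end{lemma}

With $s=h\asymp d$ and $\theta\asymp r$, the two branches of Proposition~\ref{prop:transport} give the first two terms of $\varrho_{n,d}(1/\ell)$. The last term comes from Lemma~\ref{lem:lip}(a).

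\subsection{Role of the post-measurement state}
The known implication from $\gamma$-gentleness gives only $O(\gamma)$-DP on product states \citep{AR19}, whereas Theorem~\ref{thm:main} corresponds to privacy level $\gamma/\sqrt n$. We need a different way to limit how quickly the rejection probability can change.

Recall that \emph{weak Schur sampling} is the projective measurement $\{\Pi_\lambda\}$ onto the isotypic components for the action of the symmetric group on the $n$ registers. Its outcome is a Young diagram $\lambda$ with $n$ boxes. On $\rho^{\otimes n}$, the law of $\lambda$ depends only on the spectrum $p$ of $\rho$, and we denote it by $\SW_p$. For a test with effect $E$, let $\bar e(p)$ be the rejection probability on $(U\rho U^\dagger)^{\otimes n}$, averaged over a Haar unitary $U$.

\begin{proposition}
\label{prop:gentle}
Let $p,q$ be spectra with entries in $(0,3/4]$ and $\TV(\SW_p,\SW_q)\le1/2$. Every $\gamma$-gentle test satisfies $|\bar e(p)-\bar e(q)|\le40\gamma$.
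\end{proposition}

A gentle test therefore fails if the null can be joined to an alternative in $m\approx1/(100\gamma)$ such steps. Chains of this kind also appear in lower bounds for replicable algorithms \citep{ILPS22,LY24}. We use two chains. Raising the size of the perturbation gradually gives $nr^2\gtrsim m^2$. Raising its rank gradually, with Lemma~\ref{lem:mixture} controlling each step, gives $nr^2\gtrsim md$. Appendix~\ref{app:lower} has the details.

\section{Upper bounds}
\label{sec:upper}
By Lemma~\ref{lem:mech}, it is enough to find a $(1/k)$-Lipschitz effect with separation rate $\varrho_{n,d}(k)$. We first transform each copy so that the null becomes maximally mixed. The transformation is a noncommutative version of the classical reductions of \citet{DK16} and \citet{Gol16}, and the weights it produces are similar to those of the Bures $\chi^2$-divergence used by \citet{BOW19}.

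\begin{lemma}[Flattening]
\label{lem:flat}
For every state $\sigma$ on $\C^d$, there are an integer $M\in[d,3d]$ and a channel $\Phi$ from $\C^d$ to $\C^M$ such that $\Phi(\sigma)=I/M$ and, for every state $\rho$ and every $R\ge1$,
\begin{equation}
\|\rho-\sigma\|_1\le\|\rho-\sigma\|_{(2R)}+11\sqrt d\,\tail_R\big(\Phi(\rho)-I/M\big).
\label{eq:flat}
\end{equation}
\end{lemma}

Unlike its classical counterpart, this channel can shrink the trace distance by a factor of order $\sqrt d$. Inequality \eqref{eq:flat} identifies what survives. Either the signal is still visible after the $R$ largest singular values are discarded, or it was largely of rank $2R$ to begin with. We build one test for each case.

\subsection{A spectrum test}
The usual statistic for testing $\tau=I/M$ is the sum of the swaps $S_{ij}$ over all pairs of registers. It is a function of the Young diagram:
\begin{equation}
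\sum_{i<j}S_{ij}=\sum_\lambda Q(\lambda)\Pi_\lambda,\qquad Q(\lambda):=\sum_{(a,b)\in\lambda}(b-a),
\label{eq:content}
\end{equation}
where $(a,b)$ is the box in row $a$ and column $b$. We let the diagram play the part of the dataset. Hamming distance is replaced by the number of boxes that must be moved,
\[
\dist(\lambda,\mu):=|\lambda\setminus\mu|=\tfrac12\|\lambda-\mu\|_1.
\]

\begin{lemma}
\label{lem:branch}
If $f$ is $\ell$-Lipschitz with respect to $\dist$, then $\sum_\lambda f(\lambda)\Pi_\lambda$ is an $\ell$-Lipschitz observable.
\end{lemma}

Moving one box can change $Q$ by an amount of order $n$. For typical diagrams the change is only of order $\sqrt n$. Among diagrams with $n$ boxes and at most $M$ rows, let $\mathcal D_L$ consist of those that have at most $L\sqrt n$ non-empty rows and satisfy $|\lambda_a-n/M|\le L\sqrt n$ for all $a\le M$.

\begin{lemma}
\label{lem:typical}
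All $\lambda,\mu\in\mathcal D_L$ satisfy $|Q(\lambda)-Q(\mu)|\le3L\sqrt n\dist(\lambda,\mu)$. Moreover, there is an absolute constant $C_0$ with the following property. If $\|p-u\|_\infty\le B/\sqrt n$ and $L=C_0(1+B)$, then $\lambda\sim\SW_p$ satisfies, with probability at least $0.99$,
\begin{equation}
\lambda\in\mathcal D_L\qquad\text{and}\qquad\Big|Q(\lambda)-\binom n2\Big(\frac1M+\|p-u\|_2^2\Big)\Big|\le Ln.
\label{eq:typical}
\end{equation}
\end{lemma}

Our statistic is the distance to the diagrams that are typical under the null. Set
\begin{equation}
\mathcal A:=\Big\{\mu\in\mathcal D_{C_0}:Q(\mu)\le\frac1M\binom n2+C_0n\Big\},\qquad
E_{\mathrm{sp}}:=\sum_\lambda\min\Big\{1,\frac{\dist(\lambda,\mathcal A)}k\Big\}\Pi_\lambda.
\label{eq:spectrum}
\end{equation}

\begin{proposition}
\label{prop:spectrum}
Let $n\ge2$, $k>0$ and $R:=\lceil1+k/\sqrt n\rceil$. The effect $E_{\mathrm{sp}}$ is $(1/k)$-Lipschitz and rejects $(I/M)^{\otimes n}$ with probability at most $0.01$. For an absolute constant $C_1$, it rejects $\tau^{\otimes n}$ with probability at least $0.9$ whenever
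\[
\tail_R(\tau-I/M)>C_1\sqrt{R/n}.
\]
\end{proposition}

Lemma~\ref{lem:typical} does not cover alternatives with a few large eigenvalue deviations. The proof shows that any such alternative is either rejected or close to a proxy spectrum to which the lemma does apply.

\subsection{Low-rank upper bound}
For a Hermitian contraction $W$, summing $W$ over the registers gives a $1$-Lipschitz observable that detects a shift in $\tr(W\rho)$. Classically one would maximise over a net of directions, as in the sparse test of \citet{Hung26}. Here the observables do not commute, so we use a soft maximum. For a finite family $\mathcal W$ of Hermitian contractions and $0<\beta\le1/4$, let
\begin{equation}
T:=\frac1\beta\log\Big(\frac1{|\mathcal W|}\sum_{W\in\mathcal W}B_W^{\otimes n}\Big),\qquad B_W:=I+\beta\{W-\tr(W\sigma)I\}.
\label{eq:softmax}
\end{equation}
Operator monotonicity of the logarithm makes $T$ $4$-Lipschitz, whatever the size of $\mathcal W$. A smooth threshold on $T$ gives the following test.

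\begin{proposition}
\label{prop:lowrank}
For every state $\sigma$ on $\C^d$, $k>0$ and $R\ge1$, there is a $(1/k)$-Lipschitz effect $E_{\mathrm{lr}}$ that rejects $\sigma^{\otimes n}$ with probability at most $0.02$, and rejects $\rho^{\otimes n}$ with probability at least $0.98$ whenever
\begin{equation}
\|\rho-\sigma\|_{(R)}\ge26\sqrt{dR/n}+400(k+\sqrt n)/n.
\label{eq:lowrank}
\end{equation}
\end{proposition}

For $R\asymp1+k/\sqrt n$, each term on the right of \eqref{eq:flat} is detected once it exceeds a constant multiple of $\sqrt{dR/n}+k/n\asymp\varrho_{n,d}(k)$. Running the two tests on separate halves of the copies proves the upper bounds; see Appendix~\ref{app:assembly}.

\section{Discussion}
\label{sec:disc}
The costs of privacy and gentleness in state certification are both described by the function $\varrho_{n,d}$, with gentleness $\gamma$ acting as privacy level $\gamma/\sqrt n$.

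Our results leave three questions open. The first is computational: the low-rank test uses a large net, and we make no claim of efficiency. The second is the two-sample problem, in which $\sigma$ is available only through copies and the flattening channel cannot be built. The third concerns the weaker requirement of privacy on product inputs alone. Our upper bound holds there too, but our proof of the middle term of the lower bound uses privacy on entangled inputs.

\appendix

\section{Technical details for Section~\ref{sec:setup}}

\begin{proof}[Proof of Lemma~\ref{lem:lip}]
(a) If $\tr_iX=0$, then $\tr(A^{(i)}X)=0$, so $|\tr(AX)|\le\|A-A^{(i)}\|\|X\|_1$. For the second claim, replace $\rho$ by $\tau$ one register at a time.

(b) Purify each register, so that $\omega$ is a marginal of a unit vector $\psi=\psi_1\otimes\cdots\otimes\psi_n$. Let $P_i$ be the projection $I-|\psi_i\rangle\langle\psi_i|$ on the $i$th factor. These projections commute, and $I-|\psi\rangle\langle\psi|\preceq\sum_iP_i$. Since $P_iA^{(i)}\psi=0$,
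\[
\var_\omega(A)=\|(I-|\psi\rangle\langle\psi|)A\psi\|_2^2\le\sum_i\|P_i(A-A^{(i)})\psi\|_2^2\le n\ell^2.
\]

(c) We have $\arctan x=\int_0^\infty e^{-t}t^{-1}\sin(tx)\,\mathrm dt$, and $\|e^{\mathrm itA}-e^{\mathrm itB}\|\le|t|\|A-B\|$ for Hermitian $A,B$. Hence $\|\arctan A-\arctan A^{(i)}\|\le\ell$. The map $(\Phi^*)^{\otimes n}$ is unital and completely positive, so it contracts the operator norm. Since $\Phi^*$ is unital, it also preserves the property of acting as the identity on register $i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mech}]
Probabilities with $a\le e^\epsilon b+\delta$ satisfy $a-b\le(1-e^{-\epsilon})a+\delta\le\epsilon+\delta$. Let $\mathcal R_i$ be the channel that replaces register $i$ by $I/d$. A DP test thus has $|\langle E-\mathcal R_i^*(E)\rangle_\omega|\le\epsilon+\delta$ for every state $\omega$, and we may take $E^{(i)}=\mathcal R_i^*(E)$.

For the converse, let $F\in\{F_0,F_1\}$. Then $F$ is $\ell$-Lipschitz and $F\succeq I/20$.

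\medskip\noindent\underline{Privacy.} If $\tr_i\omega=\tr_i\omega'$, Lemma~\ref{lem:lip}(a) gives $\langle F\rangle_\omega\le\langle F\rangle_{\omega'}+2\ell\le(1+40\ell)\langle F\rangle_{\omega'}$.

\medskip\noindent\underline{Gentleness.} Let $\psi$ purify a product state $\omega$. The squared trace distance between the pure states $\psi$ and $F^{1/2}\psi/\langle F\rangle_\omega^{1/2}$ is
\[
1-\frac{\langle F^{1/2}\rangle_\omega^2}{\langle F\rangle_\omega}=\frac{\var_\omega(F^{1/2})}{\langle F\rangle_\omega}\le\frac{\var_\omega(F)}{\langle F\rangle_\omega^2}\le400n\ell^2.
\]
Here we used $(\sqrt x-\sqrt y)^2\le(x-y)^2/y$ with $y=\langle F\rangle_\omega$, followed by Lemma~\ref{lem:lip}(b). Discarding the purifying system does not increase trace distance.
\end{proof}

\section{Technical details for Section~\ref{sec:lower}}
\label{app:lower}
The facts (S1)--(S4) on weak Schur sampling used from here on are stated in Appendix~\ref{app:aux}.

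\subsection{Proof of Proposition~\ref{prop:transport}}
\begin{proof}
Pinsker's inequality states that $\|\omega-\tau\|_1\le\sqrt{2\KL(\omega\|\tau)}$. The first branch follows because $|\tr E(\omega-\tau)|\le\frac12\|\omega-\tau\|_1$ for any effect. For the second, we recall the argument of \citet{DMTL21}. Let $\omega_{1:i}$ be the marginal on the first $i$ registers. Then
\[
\omega-\sigma^{\otimes n}=\sum_{i=1}^nX_i,\qquad X_i:=(\omega_{1:i}-\omega_{1:i-1}\otimes\sigma)\otimes\sigma^{\otimes(n-i)},\qquad\tr_iX_i=0.
\]
The numbers $D_i:=\KL(\omega_{1:i}\|\omega_{1:i-1}\otimes\sigma)$ sum to $\KL(\omega\|\sigma^{\otimes n})$. By Lemma~\ref{lem:lip}(a), Pinsker and Cauchy--Schwarz,
\[
|\tr E(\omega-\sigma^{\otimes n})|\le\ell\sum_i\sqrt{2D_i}\le\ell\sqrt{2n\KL(\omega\|\sigma^{\otimes n})}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:mixture}}
\begin{proof}
Choose two orthogonal $h$-dimensional subspaces of the eigenspace. Let $X$ and $Y$ be independent Haar isometries from $\C^s$ into the first and the second, respectively. Then $W:=XY^\dagger+YX^\dagger$ has the stated eigenvalues and commutes with $\tau$. The mixture $\omega:=\E(\tau+\theta W/d)^{\otimes n}$ therefore commutes with $\tau^{\otimes n}$. With primes denoting an independent copy and $t:=n\theta^2/d$, Jensen's inequality gives
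\begin{equation}
e^{\KL(\omega\|\tau^{\otimes n})}\le\tr\{\omega^2(\tau^{-1})^{\otimes n}\}=\E\Big(1+\frac{\theta^2}d\tr WW'\Big)^n\le\E e^{t\tr WW'}.
\label{eq:second}
\end{equation}
The last step uses that the base is non-negative, as $|\tr WW'|\le2s\le d$. Also,
\[
\tr WW'=2\re\tr\{(X'^\dagger X)(Y'^\dagger Y)^\dagger\}.
\]

We compare $X$ with an $h\times s$ matrix $G$ of independent centred complex Gaussians of variance $1/h$. In the polar decomposition $G=X|G|$, the factor $X$ is a Haar isometry independent of $|G|$. By unitary invariance, $\E|G|=cI$ for some $c>0$. Now $\E\tr|G|^2=s$ and $\E\tr|G|^4=s(1+s/h)\le2s$. H\"older's inequality gives $s\le(cs)^{2/3}(2s)^{1/3}$, so $c^2\ge1/2$.

Thus $X=\E[G\mid X]/c$, and likewise $Y=\E[G_1\mid Y]/c$ for an independent copy $G_1$ of $G$. Given $X'$ and $Y'$, the matrices $X'^\dagger G$ and $Y'^\dagger G_1$ are independent, and each has $s^2$ independent complex Gaussian entries of variance $1/h$. Two independent such variables $g,g_1$ satisfy
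\[
\E e^{2v\re(g\bar g_1)}=\E e^{v^2|g_1|^2/h}=(1-v^2/h^2)^{-1},\qquad|v|<h.
\]
Take $v=t/c^2\le2t\le2h/3$. Conditional Jensen gives
\[
\E e^{t\tr WW'}\le(1-4t^2/h^2)^{-s^2}\le\exp(8s^2t^2/h^2),
\]
and the lemma follows from \eqref{eq:second}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:gentle}}
We first pass from gentleness on pure product states to entanglement fidelity. Comparisons of this type go back to \citet{KL97} and \citet{Hof05}. We need one that uses only product inputs and loses no factor of $n$.

\begin{lemma}
\label{lem:fidelity}
Let $\{V_j\}$ be Kraus operators of $\mathcal I_0+\mathcal I_1$ for a $\gamma$-gentle test, and let $\rho$ have eigenvalues in $(0,3/4]$. Then $\sum_j|\tr(V_j\rho^{\otimes n})|^2\ge1-4\gamma$.
\end{lemma}
\begin{proof}
Write $\rho=\sum_ap_a|a\rangle\langle a|$, and let $\phi:=\sum_a\sqrt{p_a}z_a|a\rangle$, where the $z_a$ are independent and uniform on the unit circle. Equip the $d\times d$ matrices with the inner product $\tr(\rho A^\dagger B)$. Consider the linear map $\mathsf S:A\mapsto\langle\phi|A|\phi\rangle$ into square-integrable random variables. It sends $I$ to $1$. If $A\perp I$, that is $\tr(\rho A)=0$, then $\mathsf SA$ has mean zero and
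\[
\E|\mathsf SA|^2=\sum_{a\ne b}p_ap_b|A_{ab}|^2\le\frac34\sum_{a,b}p_b|A_{ab}|^2=\frac34\tr(\rho A^\dagger A).
\]
So $\mathsf S^*\mathsf S$ fixes $I$, and its eigenvalues on $I^\perp$ are at most $3/4$. The same is then true of its $n$th tensor power. Let $\psi$ be the tensor product of $n$ independent copies of $\phi$, and let $\omega:=\rho^{\otimes n}$. For each $j$, we obtain
\[
\E|\langle\psi|V_j|\psi\rangle|^2\le\tfrac14|\tr(V_j\omega)|^2+\tfrac34\tr(\omega V_j^\dagger V_j).
\]
Now sum over $j$. Gentleness on $\psi$ gives $\sum_j|\langle\psi|V_j|\psi\rangle|^2\ge1-\gamma$, and $\sum_jV_j^\dagger V_j=I$. Rearranging proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gentle}]
Let $\rho$ have spectrum $p$, and put $\omega:=\rho^{\otimes n}$. Apply weak Schur sampling, then the test, then weak Schur sampling again. Call the outcomes $\lambda$, $y$ and $\lambda'$. Write $\widetilde V_j:=\sum_\mu\Pi_\mu V_j\Pi_\mu$. Since $\omega$ commutes with every $\Pi_\mu$, Cauchy--Schwarz and Lemma~\ref{lem:fidelity} give
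\begin{equation}
\Prob(\lambda'=\lambda)=\sum_j\tr(\omega\widetilde V_j^\dagger\widetilde V_j)\ge\sum_j|\tr(\omega\widetilde V_j)|^2=\sum_j|\tr(\omega V_j)|^2\ge1-4\gamma.
\label{eq:same}
\end{equation}
On average the first measurement leaves $\omega$ unchanged, so $\Prob(y=1,\lambda'=\mu)=\tr\{\Pi_\mu\mathcal I_1(\omega)\}$. Gentleness on $\omega$ therefore implies
\[
\sum_\mu\big|\Prob(y=1,\lambda'=\mu)-\langle E\rangle_\omega\SW_p(\mu)\big|\le\|\mathcal I_1(\omega)-\langle E\rangle_\omega\,\omega\|_1\le2\gamma.
\]
By \eqref{eq:same}, replacing $\lambda'$ by $\lambda$ increases the left side by at most $8\gamma$. Hence
\[
\sum_\mu\big|\tr(E\Pi_\mu\omega)-\langle E\rangle_\omega\SW_p(\mu)\big|\le10\gamma.
\]
Replace $\rho$ by $U\rho U^\dagger$ and average over Haar $U$. By (S1), the average of $\omega$ is $\sum_\mu\SW_p(\mu)\Pi_\mu/\tr\Pi_\mu$. With $e(\mu):=\tr(E\Pi_\mu)/\tr\Pi_\mu$, convexity yields
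\[
\sum_\mu\SW_p(\mu)\,|e(\mu)-\bar e(p)|\le10\gamma.
\]
The same bound holds for $q$, with the same function $e$. Consequently,
\[
|\bar e(p)-\bar e(q)|\sum_\mu\min\{\SW_p(\mu),\SW_q(\mu)\}\le20\gamma,
\]
and the sum on the left is at least $1/2$ by assumption.
\end{proof}

\subsection{Proof of the lower bounds in Theorem~\ref{thm:main}}
\begin{proof}
Suppose that a test with effect $E$ certifies $\sigma=I/d$ at radius $r$. We may assume $r\le1/8$, since otherwise both bounds hold. Put $\theta:=4r\le1/2$. Every alternative $\rho$ satisfies $\tr E(\rho^{\otimes n}-\sigma^{\otimes n})\ge2/3$.

\medskip\noindent\underline{Private tests.} Suppose that $E$ is $\ell$-Lipschitz. Take $s=h=\lfloor d/2\rfloor\ge d/3$, and consider states $\rho=(I+\theta W)/d$, where $W$ has the eigenvalues given in Lemma~\ref{lem:mixture}. They satisfy $r\le\|\rho-\sigma\|_1\le\theta$, so Lemma~\ref{lem:lip}(a) gives
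\begin{equation}
\ell n\theta\ge2/3.
\label{eq:twopoint}
\end{equation}
If $n\theta^2\le d^2/9$, then Lemma~\ref{lem:mixture} applies, and Proposition~\ref{prop:transport} gives
\[
\frac23\le\min\{1/2,\ \ell\sqrt n\}\,\frac{4n\theta^2}d.
\]
Thus $n\theta^2\ge d/3$ and $\ell n^{3/2}\theta^2\ge d/6$. If instead $n\theta^2>d^2/9$, then $n\theta^2\ge d/9$, and \eqref{eq:twopoint} gives $\ell n^{3/2}\theta^2=(\ell n\theta)(\sqrt n\theta)\ge2d/9$. In both cases, these bounds and \eqref{eq:twopoint} show that $r\gtrsim\varrho_{n,d}(1/\ell)$. For a DP test, Lemma~\ref{lem:mech} allows $\ell=\epsilon+\delta$.

\medskip\noindent\underline{Gentle tests.} We must show that $nr^2\gtrsim d/\gamma+1/\gamma^2$. Every effect is $1$-Lipschitz, so the previous part gives $nr^2\gtrsim d$. This settles the case $\gamma>1/100$. Otherwise, let $m:=\lfloor1/(100\gamma)\rfloor\ge1/(200\gamma)$.

For $0\le t\le\theta$, let $p(j,t)$ be the spectrum with $j$ entries $(1+t)/d$, $j$ entries $(1-t)/d$ and all other entries $1/d$. Its entries lie in $(0,3/4]$, and $\|p(j,t)-u\|_1=2jt/d$. Since $40\gamma m<2/3$, Proposition~\ref{prop:gentle} rules out any chain of such spectra that leads from $u$ to an alternative in at most $m$ steps, with consecutive laws $\SW_p$ within total variation distance $1/2$.

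For the first chain, take $p(\lfloor d/2\rfloor,i\theta/m)$ for $i=0,\ldots,m$. The last spectrum is an alternative. All entries are at least $1/(2d)$, so consecutive spectra have $\chi^2$-divergence, and hence relative entropy, at most $2\theta^2/m^2$. By (S2) and Pinsker's inequality, consecutive laws are within total variation distance $\sqrt n\theta/m$. It follows that
\begin{equation}
n\theta^2>m^2/4.
\label{eq:chain}
\end{equation}

It remains to show that $n\theta^2\gtrsim md$. This follows from \eqref{eq:chain} if $d<4m$. Otherwise, put $h:=\lfloor d/4\rfloor\ge m$ and $s:=\lceil h/m\rceil\le2h/m$. For the second chain, take $p(j,\theta)$ with $j$ rising from $0$ to $h$ in at most $m$ increments, each at most $s$. The last spectrum is an alternative, because $h\ge d/8$. Throughout the chain, the eigenvalue $1/d$ has multiplicity at least $d-2h\ge2h$.

Suppose that $n\theta^2\le md/8$, which implies $n\theta^2\le hd/3$. For an increment $s'\le s$, apply Lemma~\ref{lem:mixture} with rank parameter $s'$ to a state of spectrum $p(j,\theta)$. Every perturbed state has spectrum $p(j+s',\theta)$, so weak Schur sampling of the mixture has law $\SW_{p(j+s',\theta)}$. The relative entropy in the lemma is at most $32\{n\theta^2/(md)\}^2\le1/2$. By Pinsker's inequality, consecutive laws are within total variation distance $1/2$. Such a chain has been ruled out, so $n\theta^2>md/8$.
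\end{proof}

\section{Technical details for Section~\ref{sec:upper}}

\subsection{Proof of Lemma~\ref{lem:flat}}
\begin{proof}
\underline{Construction.} Write $\sigma=\sum_a\sigma_a|a\rangle\langle a|$. Let $m_a$ be the least element of $\{1,2,4,\ldots\}$ with $m_a\ge d\sigma_a$. Then $1\le m_a\le1+2d\sigma_a$, so $M:=\sum_am_a\in[d,3d]$. Give $\C^M$ the basis $|a,t\rangle$ with $1\le t\le m_a$, and set
\[
V_t:=\sum_{a:\,m_a\ge t}m_a^{-1/2}|a,t\rangle\langle a|,\qquad\Psi(X):=\sum_tV_tXV_t^\dagger.
\]
Since $\sum_tV_t^\dagger V_t=I$, the map $\Psi$ is a channel. Its output is block diagonal. Block $t$ is indexed by $\{a:m_a\ge t\}$ and has entries $X_{ab}/\sqrt{m_am_b}$. In particular, $\Psi(\sigma)\preceq I/d\preceq3I/M$. Hence
\[
\Phi(X):=\tfrac13\Psi(X)+\tr(X)\big\{I/M-\tfrac13\Psi(\sigma)\big\}
\]
is a channel. It satisfies $\Phi(\rho)-I/M=\Psi(\Delta)/3$, where $\Delta:=\rho-\sigma$.

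\medskip\noindent\underline{A left inverse.} For $v\in\{1,2,4,\ldots\}$, let $J_v$ be the set of integers in $(v/2,v]$. These sets are disjoint, and $|J_v|\ge v/2$. For a block-diagonal matrix $Z=\bigoplus_tZ_t$, define the $d\times d$ matrix $\Lambda(Z)$ by
\[
\Lambda(Z)_{ab}:=\frac{\sqrt{m_am_b}}{|J_v|}\sum_{t\in J_v}(Z_t)_{ab},\qquad v:=\min\{m_a,m_b\}.
\]
Then $\Lambda(\Psi(\Delta))=\Delta$. We claim that
\begin{equation}
\rank\Lambda(Z)\le2\rank Z\qquad\text{and}\qquad\|\Lambda(Z)\|_1\le2\sqrt M\|Z\|_2.
\label{eq:inverse}
\end{equation}

Let $N:=\operatorname{diag}(m_1,\ldots,m_d)$. Fix $v$ and $t\in J_v$, and pad $Z_t$ with zeros to size $d\times d$. It is supported on $\{a:m_a\ge v\}$. Let $P$ and $P'$ be the coordinate projections onto $\{a:m_a=v\}$ and $\{a:m_a>v\}$. The contribution of this block to $\Lambda(Z)$ is
\[
|J_v|^{-1}N^{1/2}(PZ_t+P'Z_tP)N^{1/2},
\]
which has rank at most $2\rank Z_t$. Summing over $t$ proves the first claim.

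For the second, Cauchy--Schwarz and $m_am_b/|J_v|\le2\max\{m_a,m_b\}$ give
\[
\sum_{a,b}\frac{|\Lambda(Z)_{ab}|^2}{\max\{m_a,m_b\}}\le2\|Z\|_2^2.
\]
Split $\Lambda(Z)=Y'+Y''$, where $Y'$ keeps the entries with $m_a\ge m_b$. The left side above is $\|N^{-1/2}Y'\|_2^2+\|Y''N^{-1/2}\|_2^2$. Since $\|N^{1/2}\|_2=\sqrt M$, H\"older's inequality yields
\[
\|\Lambda(Z)\|_1\le\sqrt M\big(\|N^{-1/2}Y'\|_2+\|Y''N^{-1/2}\|_2\big)\le2\sqrt M\|Z\|_2.
\]

\medskip\noindent\underline{Conclusion.} Diagonalise each block of $\Psi(\Delta)$, and separate the $R$ eigenvalues of $\Psi(\Delta)$ of largest modulus (all of them if $R\ge M$). This gives block-diagonal $A,B$ with $\Psi(\Delta)=A+B$, $\rank B\le R$ and $\|A\|_2=\tail_R(\Psi(\Delta))$. So $\Delta=\Lambda(A)+\Lambda(B)$, and $\rank\Lambda(B)\le2R$ by \eqref{eq:inverse}. Weyl's inequality gives $s_{j+2R}(\Delta)\le s_j(\Lambda(A))$. Therefore
\[
\|\Delta\|_1-\|\Delta\|_{(2R)}\le\|\Lambda(A)\|_1\le2\sqrt{3d}\cdot3\tail_R(\Phi(\rho)-I/M),
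\]
and $6\sqrt3<11$.
\end{proof}

\subsection{Proofs for the spectrum test}
\begin{proof}[Proof of Lemma~\ref{lem:branch}]
Fix $i$, and let $\{\Pi'_\nu\}$ be weak Schur sampling on the other $n-1$ registers. Let $\nu^+$ be $\nu$ with a box added to its first row. Set $A:=\sum_\lambda f(\lambda)\Pi_\lambda$ and $A^{(i)}:=\sum_\nu f(\nu^+)\Pi'_\nu$, so that
\[
A-A^{(i)}=\sum_{\lambda,\nu}\{f(\lambda)-f(\nu^+)\}\Pi_\lambda\Pi'_\nu.
\]
By (S3), the products $\Pi_\lambda\Pi'_\nu$ are mutually orthogonal projections, and they vanish unless $\nu\subset\lambda$. In that case $\dist(\lambda,\nu^+)\le1$. Hence $\|A-A^{(i)}\|\le\ell$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
\underline{Restricted sensitivity.} Let $\lambda,\mu\in\mathcal D_L$. A box $(a,b)$ lying in exactly one of them has $1\le a\le L\sqrt n$ and $|b-n/M|\le L\sqrt n$. The corresponding values $b-a$ lie in an interval of length $3L\sqrt n$. The bound follows because $\lambda\setminus\mu$ and $\mu\setminus\lambda$ both have $\dist(\lambda,\mu)$ boxes.

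\medskip\noindent\underline{Shape.} Sort $p$ in decreasing order. By (S4) and Chebyshev's inequality, there is an absolute $C$ such that, with probability at least $0.997$,
\[
n/M-(B+C)\sqrt n\le\lambda_M\le\lambda_1\le n/M+(B+C)\sqrt n.
\]
By (S2), the diagram has at least $j$ rows only if the random word has a strictly decreasing subsequence of length $j$. This has probability at most $\binom nj/j!\le(e^2n/j^2)^j$, which is below $0.003$ for $j=\lceil60\sqrt n\rceil$.

\medskip\noindent\underline{Concentration of $Q$.} In the state $\tau^{\otimes n}$, where $\tau$ has spectrum $p$, we have $\langle S_{12}\rangle=\sum_ap_a^2=1/M+\|p-u\|_2^2$ and $\langle S_{12}S_{13}\rangle=\sum_ap_a^3$. Swaps of disjoint pairs are uncorrelated. By \eqref{eq:content}, $Q$ has the mean appearing in \eqref{eq:typical}, and
\[
\var(Q)\le\binom n2+n^3\Big\{\sum_ap_a^3-\Big(\sum_ap_a^2\Big)^2\Big\}.
\]
The term in braces is the variance of $p_a$ when $a\sim p$, so it is at most $\|p-u\|_\infty^2\le B^2/n$. Chebyshev's inequality gives $|Q-\E Q|\le20(1+B)n$ with probability at least $0.997$. A union bound completes the proof.
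\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spectrum}]
\underline{Lipschitz bound and type-I error.} By Lemma~\ref{lem:typical} with $B=0$, the set $\mathcal A$ has probability at least $0.99$ under the null. In particular it is non-empty, and the type-I error is at most $0.01$. The function $\zeta(\lambda):=\dist(\lambda,\mathcal A)$ is $1$-Lipschitz, so Lemma~\ref{lem:branch} gives the Lipschitz bound.

\medskip\noindent\underline{Type-II error.} Let $\tau$ have spectrum $p_1\ge\cdots\ge p_M$, and suppose that it is rejected with probability less than $0.9$. Then
\begin{equation}
\Prob_p(\zeta<k)>0.1.
\label{eq:accept}
\end{equation}
Write $K:=k+\sqrt n\le R\sqrt n$ and $b:=C_0/\sqrt n$. We show in three steps that $\tail_R(p-u)\lesssim\sqrt{R/n}$.

\smallskip\noindent\emph{Step 1: a proxy spectrum.} Define the excess masses
\[
x_+:=\sum_a(p_a-1/M-b)_+,\qquad x_-:=\sum_a(1/M-b-p_a)_+.
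\]
Realise $\lambda$ through a random word as in (S2), and let $H_j$ count the letters that are at most $j$. The non-zero terms of $x_+$ are the first $j$, for some $j$. For every $\mu\in\mathcal A$,
\[
\dist(\lambda,\mu)\ge\sum_{a\le j}(\lambda_a-\mu_a)\ge H_j-nj(1/M+b)=nx_++H_j-\E H_j.
\]
Likewise, the non-zero terms of $x_-$ are those with $a>j'$, for some $j'$, and
\[
\dist(\lambda,\mu)\ge\sum_{a>j'}(\mu_a-\lambda_a)\ge n(M-j')(1/M-b)-(n-H_{j'})=nx_-+H_{j'}-\E H_{j'}.
\]
Each $H_j$ has variance at most $n/4$. The event $\{H_j\ge\E H_j-2\sqrt n\}$ thus has probability at least $15/16$, and so it meets the event in \eqref{eq:accept}. Applying this to $j$ and to $j'$ separately gives $nx_\pm\le k+2\sqrt n\le2K$.

Clip each $p_a$ to the interval $[\max\{0,1/M-b\},\,1/M+b]$. This moves $p$ by $x_++x_-$ in $\ell_1$ and changes its total mass by $|x_+-x_-|$. The interval contains $1/M$, so we can restore total mass one within the interval by moving coordinates in a common direction. The result is a probability vector $q$ with
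\begin{equation}
\|q-u\|_\infty\le b,\qquad\|p-q\|_1\le2\max\{x_+,x_-\}\le4K/n.
\label{eq:proxy}
\end{equation}

\smallskip\noindent\emph{Step 2: the proxy is nearly uniform.} Let $g:=\min\{1,\zeta/(100K)\}$. By \eqref{eq:accept}, $\E_pg\le0.901$. Lemmas~\ref{lem:branch} and~\ref{lem:lip}(a), together with \eqref{eq:proxy}, give $\E_qg\le0.901+0.04$. Hence $\Prob_q(\zeta<100K)>0.05$.

Apply Lemma~\ref{lem:typical} to $q$, with $L:=C_0(1+C_0)$. Since $0.05+0.99>1$, some diagram $\lambda$ satisfies \eqref{eq:typical} for $q$ and lies within distance $100K$ of some $\mu\in\mathcal A\subset\mathcal D_L$. By restricted sensitivity,
\[
\binom n2\Big(\frac1M+\|q-u\|_2^2\Big)-Ln\le Q(\lambda)\le Q(\mu)+300LK\sqrt n\le\frac1M\binom n2+C_0n+300LRn.
\]
Therefore $\|q-u\|_2^2\lesssim R/n$.

\smallskip\noindent\emph{Step 3: return to $p$.} Apart from its $R$ largest entries, any vector $w$ has entries of modulus at most $\|w\|_1/R$. So $\tail_R(w)\le\|w\|_1/\sqrt R$, and
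\[
\tail_R(p-u)\le\|q-u\|_2+\tail_R(p-q)\le\|q-u\|_2+\frac{4K}{n\sqrt R}\lesssim\sqrt{R/n}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lowrank}}
\begin{proof}
Put $\beta:=\sqrt{dR/n}$, $K:=k+\sqrt n$ and $\Delta:=\rho-\sigma$. If $\beta>1/4$, no state satisfies \eqref{eq:lowrank}, and we take $E_{\mathrm{lr}}=0$. Assume that $\beta\le1/4$.

By the volume bound, the operator-norm unit ball of $\C^{d\times R}$ has a $1/4$-net with at most $9^{2dR}$ elements. Let $\mathcal W$ consist of the matrices $(XY^\dagger+YX^\dagger)/2$ with $X,Y$ in this net. These are Hermitian contractions, and $\log|\mathcal W|\le9dR$. The norm $\|\Delta\|_{(R)}$ is the maximum of $\re\tr(X^\dagger\Delta Y)$ over all $X,Y$ in the unit ball. Moving each maximiser to the net loses at most a quarter of this maximum, so
\begin{equation}
\max_{W\in\mathcal W}\tr(W\Delta)\ge\tfrac12\|\Delta\|_{(R)}.
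\label{eq:net}
\end{equation}
With $T$ as in \eqref{eq:softmax}, define
\[
E_{\mathrm{lr}}:=f(T),\qquad f(x):=\frac12+\frac1\pi\arctan\frac{x-100K}{2k}.
\]
Note that $f(x)\le1/(25\pi)$ for $x\le50K$, and $f(x)\ge1-1/(25\pi)$ for $x\ge150K$.

\medskip\noindent\underline{Lipschitz bound.} Write $Z:=|\mathcal W|^{-1}\sum_WB_W^{\otimes n}$. Obtain $Z^{(i)}$ by replacing the $i$th factor of every term by $I$. The eigenvalues of $B_W$ lie in $[1-2\beta,1+2\beta]$, so
\[
(1-2\beta)Z^{(i)}\preceq Z\preceq(1+2\beta)Z^{(i)}.
\]
The logarithm is operator monotone, and hence $\|\log Z-\log Z^{(i)}\|\le-\log(1-2\beta)\le4\beta$. Thus $T$ is $4$-Lipschitz. By Lemma~\ref{lem:lip}(c), $E_{\mathrm{lr}}$ has Lipschitz constant at most $2/(\pi k)\le1/k$.

By Lemma~\ref{lem:lip}(b) and Chebyshev's inequality, a measurement of $T$ in any product state deviates from its mean by more than $50K$ with probability at most $16/2500$.

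\medskip\noindent\underline{Type-I error.} Since $\tr(B_W\sigma)=1$, we have $\langle Z\rangle_{\sigma^{\otimes n}}=1$. Jensen's inequality gives $\langle T\rangle_{\sigma^{\otimes n}}\le0$. The rejection probability is therefore at most $16/2500+1/(25\pi)<0.02$.

\medskip\noindent\underline{Type-II error.} Let $W$ attain the maximum in \eqref{eq:net}. From $Z\succeq B_W^{\otimes n}/|\mathcal W|$, operator monotonicity, and $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, we obtain
\[
\langle T\rangle_{\rho^{\otimes n}}\ge\frac{n\tr(\rho\log B_W)-\log|\mathcal W|}\beta\ge n\{\tr(W\Delta)-4\beta\}-\frac{9dR}\beta\ge n\Big(\frac12\|\Delta\|_{(R)}-13\beta\Big).
\]
Under \eqref{eq:lowrank}, this is at least $200K$. The acceptance probability is then at most $16/2500+1/(25\pi)<0.02$.
\end{proof}

\subsection{Proof of the upper bounds in Theorem~\ref{thm:main}}
\label{app:assembly}
\begin{proof}
Both radii are at most $2$, and $\varrho_{n,d}(k)\gtrsim1$ for $n<4$, so we may assume that $n\ge4$. Fix $\sigma$ and $k>0$, and put $n':=\lfloor n/2\rfloor$ and $R:=\lceil1+k/\sqrt{n'}\rceil$. On the first $n'$ registers, let $E_1:=(\Phi^*)^{\otimes n'}(E_{\mathrm{sp}})$, with $\Phi$ from Lemma~\ref{lem:flat}. On the next $n'$, let $E_2$ be the effect of Proposition~\ref{prop:lowrank} with rank parameter $2R$. Ignore any remaining register, and set
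\[
E:=I-(I-E_1)\otimes(I-E_2).
\]
Both $E_1$ and $E_2$ are $(1/k)$-Lipschitz, the first by Lemma~\ref{lem:lip}(c). They are effects on disjoint registers, so $E$ is a $(1/k)$-Lipschitz effect. Its type-I error is at most $0.03$.

Suppose that $E$ rejects $\rho^{\otimes n}$ with probability less than $0.9$. Then so do $E_1$ and $E_2$. Propositions~\ref{prop:spectrum} and~\ref{prop:lowrank} bound the two terms of \eqref{eq:flat}, giving
\[
\|\rho-\sigma\|_1\le26\sqrt{\frac{2dR}{n'}}+\frac{400(k+\sqrt{n'})}{n'}+11C_1\sqrt{\frac{dR}{n'}}<C\varrho_{n,d}(k)
\]
for an absolute constant $C$. At radius $C\varrho_{n,d}(k)$, the test obtained from $E$ by Lemma~\ref{lem:mech} therefore has total error at most $0.1+0.9(0.03+0.1)<1/3$.

Taking $k=80/(\epsilon+\delta)$ makes this test $(\epsilon,0)$-DP if $\epsilon\ge\delta$, and $(0,\delta)$-DP otherwise. In either case it is $(\epsilon,\delta)$-DP. Taking $k=20\sqrt n/\gamma$ makes it $\gamma$-gentle. Multiplying $k$ by a constant changes $\varrho_{n,d}(k)$ by at most a constant factor, so both upper bounds follow.
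\end{proof}

\section{Auxiliary facts}
\label{app:aux}
Consider weak Schur sampling on $(\C^M)^{\otimes n}$. Its outcomes are the diagrams with $n$ boxes and at most $M$ rows. Facts (S1)--(S3) and identity \eqref{eq:content} are classical; see \citet{Ful97}, \citet{OW15,OW17} and \citet{BOW19}.
\begin{enumerate}
\item[(S1)] \emph{Schur--Weyl duality.} Each $\Pi_\lambda$ is a linear combination of permutations of the registers, and it commutes with all such permutations and with every $\rho^{\otimes n}$. An operator that commutes with all permutations and with $U^{\otimes n}$ for all unitaries $U$ is a linear combination of the $\Pi_\lambda$.
\item[(S2)] \emph{Random words.} The law $\SW_p$ is that of the Robinson--Schensted--Knuth shape of a word of $n$ independent letters drawn from $p$. The number of rows of this shape is the length of the longest strictly decreasing subsequence. The sum $\lambda_1+\cdots+\lambda_j$ is at least the number of letters that are at most $j$.
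\item[(S3)] \emph{Branching rule.} Let $\{\Pi'_\nu\}$ be weak Schur sampling on any $n-1$ of the registers. Then $\Pi'_\nu$ commutes with $\Pi_\lambda$, and $\Pi_\lambda\Pi'_\nu=0$ unless $\lambda$ is obtained by adding one box to $\nu$.
\item[(S4)] \emph{Row lengths} \citep[Theorem 1.5]{OW17}. There is an absolute constant $C$ such that, if $p_1\ge\cdots\ge p_M$ and $\lambda\sim\SW_p$, then $\E(\lambda_a-np_a)^2\le Cn$ for every $a\le M$.
\end{enumerate}

\end{document}
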